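# Lorentzian Quantum Gravity with Births and Deaths of Universes – Exact Results in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve two-dimensional Lorentzian dynamical triangulations with unrestricted topology change. Spatial universes may split, merge, be born and die, with independent couplings for births, deaths and handles. The transfer matrix describes free fermions and commutes with a tridiagonal operator, which gives the partition function in every genus. In genus zero we also obtain the disc amplitude and the loop propagator. For all positive birth and death couplings, the weighted number of rooted spheres of volume $n$ is asymptotic to $C\,t_c^{-n}(n\log n)^{-2}$, and the mass gap closes logarithmically. This is the behaviour associated with $c=1$, rather than with pure Euclidean gravity. Near the strictly causal model we construct a continuum limit governed by an elliptic curve. It contains Lorentzian gravity and generalized causal dynamical triangulations as degenerate cases.

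## 1. Introduction

Any definition of a gravitational path integral has to say whether space may change its topology. In two dimensions the consequences of this choice can be calculated. Ambjørn, Jurkiewicz and Loll [1], building on [2], describe two outcomes. If space remains a single circle, one obtains an exactly soluble Lorentzian theory with canonical scaling. If baby universes may branch off and disappear, one obtains pure Euclidean gravity, with string susceptibility $\gamma_{str}=-1/2$.

Later work interpolated between the two. Generalized causal dynamical triangulations (CDT) assign a coupling to each branching [3], and a planar lattice version was solved by Ambjørn and Budd [4]. The associated continuum string field theory includes handles [5], and infinitesimal wormholes were summed in [6]. In the models [3–5] a universe can disappear into the vacuum but cannot emerge from it, so time reversal is broken.

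If both processes are allowed, time becomes a height function on a random surface. Unweighted height models of this kind have long been related to free fermions and to $c=1$ strings [7,8]. Our space-times are equivalent to the "colourful labelled quadrangulations" of Bousquet-Mélou and Elvey Price. They counted the planar ones exactly and asymptotically [9], and later found the generating function with a weight for local minima [10]. Related bijections appear in [11–13]. These results are the closest to ours. They do not reach the Lorentzian theory, which requires suppressing local minima and maxima together.

We give a weight $t$ to each pair of triangles, $u$ to each birth, $v$ to each death and $N^{-2}$ to each handle. The resulting model has the following features.

1. It is exactly soluble for all values of the couplings. The partition function in every genus is given by eq. (10), and the planar loop propagator by eq. (19).
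2. For all $u,v>0$, the rooted sphere partition function $Z_0$ and the mass gap $M$ of the transfer matrix satisfy
$$[t^n]Z_0\sim \frac{C\,t_c^{-n}}{n^2\log^2 n},\qquad M\sim\frac{C'}{|\log(1-t/t_c)|}\quad(t\uparrow t_c),$$
with $C,C'>0$. Thus $\gamma_{str}=0$, however small the two couplings are.
3. If $u$ and $v$ scale like the cube of the lattice spacing, there is a continuum limit with two independent topological couplings, eqs. (31)–(34).

The commuting operator is of the type found by Slepian and Pollak for prolate spheroidal functions [14]; an analogue for the Pascal matrix is given in [15]. Commuting transfer matrices for the strictly causal model were found in [16].

Section 2 defines and solves the discrete model, and Section 3 derives the planar amplitudes. Section 4 treats the critical behaviour and Section 5 the continuum limit. Open questions are collected in Section 6.

## 2. Lorentzian gravity with topology changes

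### 2.1. The discrete model

The building block is the Minkowskian triangle of [1], with one space-like and two time-like edges. A *space-time* is a closed oriented surface glued from such triangles, with an integer time assigned to its vertices. Loops and multiple edges are allowed. Time is constant along space-like edges and changes by one along time-like edges. Of the two triangles at a space-like edge, one points to the future and one to the past. We call this pair a *diamond*.

Let $\Sigma_i$ be the set of space-like edges at time $i$. The triangles between times $i$ and $i+1$ correspond to the elements of $\Sigma_i\cup\Sigma_{i+1}$. Passing to the right-hand neighbour defines a permutation $\sigma_i$ of this set. Conversely, every choice of the $\sigma_i$ gives a possibly disconnected space-time.

Write $\sigma|\Sigma$ for the permutation obtained by erasing from the cycles of $\sigma$ all elements outside $\Sigma$. By walking around a vertex, one finds three kinds of vertices at time $i$:

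- *births*, which are the cycles of $\sigma_i$ contained in $\Sigma_{i+1}$;
- *deaths*, which are the cycles of $\sigma_{i-1}$ contained in $\Sigma_{i-1}$;
- endpoints of space-like edges, which are the cycles of $(\sigma_i|\Sigma_i)^{-1}(\sigma_{i-1}|\Sigma_i)$.

A cycle of the third kind of length $r$ has $r$ future and $r$ past light cones. Universes split or merge at the vertices with $r>1$.

The partition function is

$$Z=\sum t^{n}u^{n_b}v^{n_d}N^{2-2h}=\sum_{h\ge0}N^{2-2h}Z_h(t,u,v).\tag{1}$$

The sum runs over connected space-times with a marked space-like edge at time 0. They have $n$ diamonds, $n_b$ births, $n_d$ deaths and genus $h$. In the notation of [1], $t=g^2$. We set

$$s=t/N,\qquad \mu=N(u-1),\qquad \nu=N(v-1),\qquad \alpha=s\mu,\qquad \beta=s\nu.\tag{2}$$

The Euler number equals the number of vertices minus $n$. The weight in (1) is therefore local: $s$ per space-like edge, $Nu$ per birth, $Nv$ per death and $N$ per remaining vertex. Each coefficient in $t$ is a Laurent polynomial in $N$, so it suffices to treat positive integers $N$.

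An *entrance loop* of length $l$ is a cycle of $l$ space-like edges, one of them marked, whose past triangles are replaced by a single boundary face. It may touch itself. Exit loops are defined by time reversal.

Let $W_l$ be the planar amplitude with one entrance loop at time 0. Let $G(l,l';T)$ be the planar amplitude with an additional exit loop at time $T\ge1$. Both have weight $t$ per space-like edge, $u$ per birth and $v$ per death. The times of interior vertices are unrestricted.

In Sections 2 and 3 all series are formal.

### 2.2. The transfer matrix

We encode a permutation $\pi$ by the symmetric polynomial $p_\pi(x_1,\dots,x_N)$, which has a factor $p_k=\sum_jx_j^k$ for each cycle of length $k$. Let $x$ record the permutation induced on the upper boundary of a time strip, and $x'$ that on its lower boundary.

There are $(k+l-1)!$ cycles on $k$ upper and $l$ lower labelled edges. The exponential generating function of a strip is therefore

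$$S(x,x')=\exp\sum_{k+l\ge1}\frac{(k+l-1)!}{k!\,l!}\,p_k(x)p_l(x'),\tag{3}$$

with the conventions $p_0(x')=Nu$ and $p_0(x)=Nv$. Summing the logarithms and using Cauchy's determinant, as is customary for height models [8], gives

$$S=\frac{\det\mathcal K(x_i,x'_j)}{\Delta(x)\Delta(x')},\qquad \mathcal K(x,x')=\frac{(1-x)^{-\mu}(1-x')^{-\nu}}{1-x-x'},\tag{4}$$

where $\Delta$ is the Vandermonde determinant.

Strips are glued with the bilinear form
$$\langle f,f'\rangle=\text{const}\cdot(\Delta f)(s\partial_x)\,(\Delta f')\big|_{x=0},\qquad\langle1,1\rangle=1.$$
The Schur polynomials $s_Y$ are orthogonal for this form, with $\langle s_Y,s_Y\rangle=s^{|Y|}\prod_{(i,j)\in Y}(N+j-i)$. We use three standard identities for the characters $\chi_Y$ of $S_n$, of dimension $d_Y$ [17]:

$$p_\pi=\sum_Y\chi_Y(\pi)s_Y,\qquad s_Y(1^N)=\frac{d_Y}{n!}\prod_{(i,j)\in Y}(N+j-i),$$
$$\sum_{\tau\in S_n}\chi_Y(\pi^{-1}\tau\pi'\tau^{-1})=\frac{n!}{d_Y}\chi_Y(\pi)\chi_Y(\pi').$$

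Since $p_\pi(1^N)=N^{\mathrm{cycles}(\pi)}$, they imply

$$\langle p_\pi,p_{\pi'}\rangle=s^n\sum_{\tau\in S_n}N^{\mathrm{cycles}(\pi^{-1}\tau\pi'\tau^{-1})}.\tag{5}$$

This is the sum over all identifications of two boundaries, with the required edge and vertex weights.

The transfer matrix is thus $\mathcal Tf=\langle S(x,\cdot),f\rangle$. By (4), it acts on $\Delta f$ as a constant times $K^{\otimes N}$, where
$$(Kf)(x)=f(s\partial_{x'})\,\mathcal K(x,x')\big|_{x'=0}.$$

### 2.3. A commuting operator

Put $\theta=x\partial_x$ and $\hat y=s\partial_x$. We claim that $K$ commutes with

$$D=\theta+s\,\theta(\theta+\mu+\nu+1)-x(\theta+\mu+1)-(\theta+\nu+1)\hat y.\tag{6}$$

Transposition with respect to the pairing $f(s\partial)f'|_{x=0}$ exchanges $x$ and $\hat y$. Hence $D^\dagger$ is $D$ with $\mu$ and $\nu$ exchanged, and we must show that $D_x\mathcal K=D^\dagger_{x'}\mathcal K$.

Introduce the quadratic polynomials
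$$q(x)=x(1-x),\qquad P(x)=q(x)-\alpha x-\beta(1-x).$$
Direct differentiation gives

$$(1-x)^{\mu}D\,(1-x)^{-\mu}=-s\,\partial q\partial+P\partial+\tfrac12P'-c_0,\tag{7}$$

where $c_0=\frac12+s\mu\nu+\frac s2(\mu+\nu)$ is symmetric in $\mu$ and $\nu$. In the variable $\bar x=1-x'$, the corresponding operator for $D^\dagger$ is $-s\,\partial q\partial-P\partial-\frac12P'-c_0$.

Apply the difference of the two operators to $1/(\bar x-x)$. The result is

$$\frac{1}{\bar x-x}\left[\frac{P'(x)+P'(\bar x)}2-\frac{P(\bar x)-P(x)}{\bar x-x}\right]-\frac{2s}{(\bar x-x)^2}\left[\frac{q'(x)+q'(\bar x)}2-\frac{q(\bar x)-q(x)}{\bar x-x}\right].$$

Both brackets vanish because $P$ and $q$ are quadratic. This proves the claim.

We shall need one more relation. The derivatives of $1/(1-x-x')$ with respect to $x$ and $x'$ are equal, so

$$\Big(\hat y-\frac{\alpha}{1-x}\Big)K=K\Big(x-\frac{\beta}{1-\hat y}\Big).\tag{8}$$

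### 2.4. The sum over all topologies

At $s=0$ the operator $D$ is triangular in the basis $x^k$, with distinct diagonal entries $k$. It therefore has eigenvectors $\psi_k$, which are power series in $x$ and $s$, with simple eigenvalues $E_k=k+O(s)$. At $s=0$ we have $\psi_k=x^k(1+O(x))$, and the coefficient of $s^r$ is $O(x^{k-r})$. Every power series thus has a unique expansion in the $\psi_k$.

By Section 2.3, $K\psi_k=\lambda_k\psi_k$. Slater determinants of the $\psi_k$, divided by $\Delta$, consequently diagonalize $\mathcal T$.

At $s=0$ we have $\mathcal Tf=f(0)S(x,0)$. Hence the ground state, built from $\psi_0,\dots,\psi_{N-1}$, has eigenvalue $1+O(s)$. All other eigenvectors vanish at $x=s=0$, and their eigenvalues are $O(s)$.

Consider the sum over space-times in a long time interval with an operator inserted, divided by the same sum without the insertion. The division removes all components which do not meet the insertion. Order by order in $s$, the ratio tends to the diagonal matrix element in the ground state.

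The number of edges at time 0 is the degree of $f$. On $\Delta f$ it acts as $\sum_j\theta_j-N(N-1)/2$. Thus $Z=\sum_{k<N}(\theta_{kk}-k)$, where $\theta_{kk}$ is the derivative at $\kappa=1$ of the $k$-th eigenvalue of $D+(\kappa-1)\theta$.

This operator is tridiagonal. Its diagonal entries, and the products of its opposite off-diagonal entries, are
$$d_j=\kappa j+s\,j(j+\mu+\nu+1),\qquad c_j=s\,j(j+\mu)(j+\nu).$$
Its eigenvalue $E_k(\kappa)$ is therefore the unique series $\kappa k+O(s)$ solving

$$E=d_k+\cfrac{c_{k+1}}{E-d_{k+1}-\cfrac{c_{k+2}}{E-d_{k+2}-\cdots}}+\cfrac{c_{k}}{E-d_{k-1}-\cfrac{c_{k-1}}{E-d_{k-2}-\cdots}}\,.\tag{9}$$

We have obtained the partition function in all genera:

$$\boxed{\;Z=\sum_{k=0}^{N-1}\Big(\partial_\kappa E_k\big|_{\kappa=1}-k\Big).\;}\tag{10}$$

Its first terms are

$$Z=N^2uv\Big[t+(3+u+v)t^2+\big(10+9u+9v+u^2+3uv+v^2+N^{-2}\big)t^3+\cdots\Big].\tag{11}$$

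For $u=1$ the planar part is $vt+v(v+4)t^2+v(v+2)(v+10)t^3+\cdots$, in agreement with [10].

## 3. The planar amplitudes

### 3.1. The sphere and the disc

Let $O$ be either $x^l$ or $x\hat y$, and perturb $sD$ by $\lambda O$, to first order in $\lambda$. The eigenvalue becomes $R=sE_k+\lambda O_{kk}$. In terms of $y=s\psi'/\psi$, the eigenvalue equation reads

$$\mathcal H(x,y)-s\big[(qy)'+x\big]+\lambda O(x,y)=R,\tag{12}$$

where

$$\mathcal H(x,y)=\big(y(1-x)-\alpha\big)\big(x(1-y)-\beta\big)-\alpha\beta.\tag{13}$$

Moreover $\operatorname{Res}y=sk$, where Res denotes the coefficient of $x^{-1}$.

Now regard $R,\alpha,\beta,s,\lambda$ as independent small variables. The linear part of (12) is $qy=R+(\alpha+s)x-\lambda O(x,0)$. Iteration therefore gives a unique solution $y$ without constant term, whose coefficients are Laurent series in $x$.

The residue $I$ of this solution equals $R$ plus terms of higher order. We can invert this relation to get a power series $R(I,\alpha,\beta,s,\lambda)$. By uniqueness, the eigenvalue is its value at $I=sk$.

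As $N\to\infty$ at fixed $t,u,v$, the sum $s\sum_{k<N}$ becomes $\int_0^tdI$, coefficient by coefficient. At $s=\lambda=0$, eq. (12) gives $\partial_\lambda y=-O\,\partial_Ry$ at fixed $R$. Hence, at fixed $I$,
$$\partial_\lambda R=\frac{\operatorname{Res}(O\,\partial_Ry)}{\operatorname{Res}\partial_Ry}=\partial_I\operatorname{Res}\int_0^yO(x,y')\,dy'.$$
At $I=0$ the solution is $y=\alpha/(1-x)$, which contributes no residue.

The disc amplitude is the large-$N$ limit of $N^{-1}\sum_{k<N}(x^l)_{kk}$. Integrating over $I$, we conclude that

$$t=\operatorname{Res}y,\qquad tW_l=\operatorname{Res}x^ly,\qquad 2t^2Z_0+t^2=\operatorname{Res}xy^2,\tag{14}$$

where $\mathcal H(x,y)=R$ and the first equation determines $R$.

The residues can be evaluated by applying Lagrange inversion to
$$y=\frac{R+\alpha x(1-y)+\beta y(1-x)}{x(1-x)(1-y)}.$$
With $m=2i+j+k$ and $i,j,k\ge0$, one finds

$$t=\sum_{i+j\ge1,\ i+k\ge1}\frac{(i+j+k-1)!}{i!\,j!\,k!}\binom{m-2}{i+j-1}^2R^i\alpha^j\beta^k,\tag{15}$$

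$$t^2\big(Z_0+\tfrac12\big)=\sum_{i+j\ge2,\ i+k\ge2}\frac{(i+j+k-1)!}{i!\,j!\,k!}\binom{m-3}{i+j-1}\binom{m-3}{i+k-1}R^i\alpha^j\beta^k.\tag{16}$$

In particular, $R$ is symmetric in $u$ and $v$. For $u=1$, eq. (15) reduces to the equation for $R$ in Theorem 1.1 of [10].

### 3.2. The propagator

An entrance loop is the insertion $\sum_jx_j^l$, and an exit loop is its transpose $\sum_j\hat y_j^{\,l'}$. Each can move one fermion. Their connected correlator, summed over genera, is therefore
$$\sum_{k<N\le k'}(\hat y^{\,l'})_{kk'}\,(\lambda_{k'}/\lambda_k)^T\,(x^l)_{k'k}.$$

To take the planar limit, put $\lambda=0$ and write $y(x;I)$ for the solution of (12). Let $\int$ denote the termwise primitive without constant term. Normalize $\psi_k=x^k\exp\big(s^{-1}\!\int(y-sk/x)\big)$. Then $\psi_{k+j}/\psi_k$ is the value at $I=sk$ of
$$\zeta_j=x^j\exp\int\Big(\frac{y(x;I+js)-y(x;I)}{s}-\frac jx\Big).$$

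This is a power series in $I,\alpha,\beta,s$ with leading term $(x/(1-x))^j$. Any power series in these variables with Laurent coefficients in $x$ therefore has a unique expansion in the $\zeta_j$, $j\in\mathbb Z$. At $s=0$ we have $\zeta_j=\zeta^j$, where

$$\zeta=x\exp\int\big(\partial_Iy-1/x\big).\tag{17}$$

For an operator $O(x,\hat y)$ we have $O\psi_k/\psi_k=O(x,y+s\partial_x)1$. Expanding in the $\zeta_j$ shows that $O_{k+j,k}$ is a power series in $sk,\alpha,\beta,s$. For $k=N+O(1)$ it tends to the Laurent coefficient $[\zeta^j]O(x,y)$ at $I=t$.

We apply this to (8). With $\tilde y=y-\alpha/(1-x)$ and $\tilde x=x-\beta/(1-y)$, we find that $\lambda_{k+1}/\lambda_k$ tends to a series $Q$, and that

$$[\zeta^j]\tilde y=Q^j\,[\zeta^j]\tilde x\quad(j\in\mathbb Z),\qquad Q=\frac{[\zeta]\tilde y}{[\zeta]\tilde x}=t+O(t^2).\tag{18}$$

The division is allowed because $[\zeta]\tilde x=1+O(t)$.

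For $j\le N$ there are $j$ pairs $k<N\le k'$ with $k'-k=j$. Only finitely many $j$ contribute at each order in $t$. Hence

$$\boxed{\;G(l,l';T)=\sum_{j\ge1}j\,Q^{jT}\,\big([\zeta^j]x^l\big)\big([\zeta^{-j}]y^{l'}\big).\;}\tag{19}$$

We call $M=-\log Q$ the mass gap.

For $u=v=0$ one finds $y=t/x$, $\zeta\propto(x-gF)/(g-xF)$ and $Q=F^2$, where $F=(1-\sqrt{1-4g^2})/(2g)$. These are the ingredients of the Lorentzian propagator in [1].

## 4. The critical behaviour

From now on $u,v>0$. We first write the solution in terms of elliptic integrals. We then locate its singularity and derive the two asymptotic formulas stated in the Introduction.

### 4.1. Elliptic integrals

Put $H=R+\alpha\beta$. The curve $\mathcal H=R$ takes the form $\tilde y(P-q\tilde y)=H$, so

$$y=\frac{\alpha}{1-x}+\frac{P-\sqrt\Pi}{2q},\qquad \Pi=P^2-4Hq.\tag{20}$$

For small $t>0$ the series converge on $\frac1{10}\le|x|\le\frac12$, and Res is a contour integral there. The quartic $\Pi$ has four simple real roots. The first two are $x_{1,2}=t(1\mp\sqrt v)^2+o(t)$, with $x_1\ge0$, and the other two are close to 1.

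We collapse the contour onto the cut $[x_1,x_2]$. Since $\sqrt\Pi=-|\beta|$ at $x=0$, the function $y$ has residue $\max(0,-\beta)$ there. The curve equation also gives
$$xy^2=(f_0-\beta)y-\frac{R+\alpha x}{1-x},\qquad f_0(x)=x+\frac{\alpha x}{1-x}.$$

Define
$$U=\frac{P}{2\sqrt q},\qquad d\rho=\sqrt{H-U^2}\,\frac{dx}{\pi\sqrt q}\ \text{ on }[x_1,x_2],\qquad w=\min(1,v).$$
Then (14) becomes

$$\int d\rho=wt,\qquad tW_l=\int x^l\,d\rho,\qquad 2t^2Z_0=\int f_0\,d\rho-t^2v.\tag{21}$$

The mass gap is given by

$$M=\frac L\omega,\qquad \omega=\frac1\pi\int_{x_1}^{x_2}\frac{dx}{\sqrt{-\Pi}},\qquad L=\Big(\int_{-\infty}^{x_1}+\operatorname{sgn}\beta\int_0^{x_1}\Big)\frac{dx}{|\sqrt\Pi|}.\tag{22}$$

To prove (22), note that $d\log\zeta=dx/(\omega\sqrt\Pi)$ is the holomorphic differential of the curve. Thus $\tilde x$ and $\tilde y$ are elliptic functions of $\log\zeta$. By (18), the Laurent series of $\tilde x$ converges on two circles whose radii have ratio $Q$, and hence between them. It follows that $\tilde x(Q\zeta)=\tilde y(\zeta)$.

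Now consider the birational map
$$(x,y)\mapsto(\tilde y+\beta/x,\ 1-x),$$
which is a form of McMillan's map [18]. It preserves $\mathcal H$ and $dx\wedge dy$. It therefore preserves the holomorphic differential and is a translation of the curve. It also pulls $\tilde x$ back to $\tilde y$.

The function $\tilde y$ has degree two. It cannot be invariant under a non-trivial translation, since it would then descend to an elliptic function of degree one. Our map is therefore $\zeta\mapsto Q\zeta$.

For $\beta\ne0$, the map sends the point with $x=0$ and $\sqrt\Pi=-\beta$ to $(x,y)=(\infty,1)$. That point is reached as $x\to-\infty$ with $\sqrt\Pi>0$. We integrate $d\log\zeta$ along the real axis, changing sheets at $x_1$ if $\beta>0$. This gives $\log Q=-L/\omega$ modulo periods.

As $t\to0$, both sides equal $\log t+O(1)$, while the real period diverges. The two sides are therefore equal. The case $\beta=0$ follows by continuity.

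### 4.2. The critical point

Both $Z_0$ and $Q$ are symmetric in $u,v$, the latter because exchanging $u$ and $v$ transposes $K$. We may thus assume $u\ge v$. We have

$$U'=-\frac{\Gamma}{4\sqrt q},\qquad \Gamma(x)=2x-1+\frac{\alpha}{1-x}-\frac\beta x.\tag{23}$$

At any zero of $\Gamma$, eliminating $\alpha$ gives

$$U=\sqrt q\,\Big(x-\frac\beta x\Big),\qquad \Gamma'=4-\frac{U}{q^{3/2}},\qquad f_0'=2-\frac{U}{(1-x)\sqrt q}.\tag{24}$$

Our assumption implies $\Gamma(\frac12)=2(\alpha-\beta)\ge0$. If $\beta\ge0$, then $\Gamma'>0$ and $\Gamma$ is negative near 0. If $\beta<0$, then $\Gamma$ is strictly convex on $(0,\frac12]$ and tends to $+\infty$ at 0.

Suppose $\Gamma$ takes a negative value in $(0,\frac12)$. It then crosses zero upwards at a unique point $x_*\le\frac12$, with $\Gamma'(x_*)>0$. So $U$ has a non-degenerate local maximum $U_*$ there, which we call a *barrier* if $U_*>0$. On $(0,x_*)$ the function $U$ behaves as follows:

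- for $\beta>0$ it increases from $-\infty$;
- for $\beta=0$ it increases from 0;
- for $\beta<0$ it decreases from $+\infty$ to a single minimum, which is positive by (24), and then increases.

From (24) and $\Gamma'(x_*)>0$ we obtain $U_*<\frac12$ and $f_0'(x_*)>2-4x_*\ge0$. Since $f_0'=1+\alpha/(1-x)^2$, it follows that $f_0$ is strictly increasing on $[0,x_*]$.

For $H\le U_*^2$, the set where $U^2<H$ in $(0,x_*)$ is an interval. Let $J(H)$ be the integral of $d\rho$ over this interval. Put $J_*(t)=J(U_*^2)$, and $J_*=0$ if there is no barrier.

A barrier can disappear only through $U_*\to0$ or by merging with the minimum. In both cases $J_*\to0$, so $J_*$ is continuous. It is bounded by $\frac14$, and it tends to $1/(4\pi)$ as $t\to0$. Wherever it is positive,

$$\frac{d(J_*/t)}{d(1/t)}=\int_{x_1}^{x_*}\frac{U_*\sqrt{q(x_*)}-U\sqrt q}{2\sqrt{U_*^2-U^2}}\,\frac{dx}{\pi\sqrt q}>0,\tag{25}$$

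because $|U|<U_*$ and $q<q(x_*)$ inside the interval. Hence there is a unique $t_c>0$ with

$$J_*(t_c)=w\,t_c,\tag{26}$$

and it is a simple zero of $J_*-wt$.

For $0<t<t_c$, the equation $J(H)=wt$ has a unique solution $H<U_*^2$. Its turning points $x_1,x_2$ are simple and $\partial_HJ=\omega>0$, so $H$ is analytic in $t$. For small $t$ it agrees with the series solution.

Eqs. (21) and (22) therefore continue analytically to the whole interval $(0,t_c)$. The series $Z_0$ and $W_l$ have non-negative coefficients, so by Pringsheim's theorem they converge for $|t|<t_c$.

The time-symmetric case $u=v$ is elementary. Putting $x=\sin^2(\chi/2)$ gives $U=\frac14\sin\chi-\beta/\sin\chi$ and $x_*=\frac12$. One then finds $4\pi J_*=\sqrt{1-16\beta^2}-4|\beta|\arccos4|\beta|$. The critical line is

$$t_c=\frac{\sin\varphi-\varphi\cos\varphi}{4\pi},\qquad u=v=1+\frac{\cos\varphi}{4t_c},\qquad 0<\varphi<\pi.\tag{27}$$

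At $\varphi=\pi/2$ it gives the value $t_c=1/(4\pi)$ of [9]. As $\varphi\to\pi$ it ends at the Lorentzian critical point $u=v=0$, $g_c=\frac12$ of [1].

### 4.3. The singularity

Put $\varepsilon=U_*^2-H$ and $\delta=1-t/t_c$. Since the barrier is non-degenerate, $\eta^2=U_*^2-U^2$ defines an analytic coordinate $\eta$ near $x_*$, positive on the left.

Let $f$ be analytic near $[0,\frac12]$. Up to a function analytic in $(\varepsilon,t)$, the integral $\int f\,d\rho$ equals
$$\int_{\sqrt\varepsilon}^{\eta_0}\sqrt{\eta^2-\varepsilon}\;\phi(\eta,t)\,d\eta,\qquad \phi=\frac{f\,|dx/d\eta|}{\pi\sqrt q},$$
with $\eta_0$ small and fixed.

The odd part of $\phi$ contributes an analytic function, as one sees by substituting $r^2=\eta^2-\varepsilon$. For the even part, we expand $\phi$ and $\sqrt{1-\varepsilon/\eta^2}$ in absolutely convergent series and integrate term by term. The result is

$$\int f\,d\rho=A_f(\varepsilon,t)+B_f(\varepsilon,t)\,\varepsilon\log\varepsilon,\tag{28}$$

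with $A_f$ and $B_f$ analytic near $(0,t_c)$. Here $B_f(0,t)=\frac14\phi(0,t)$ is a positive multiple of $f(x_*)$.

Take $f=1$, so that $A_1(0,t)=J_*(t)$. By (25), the implicit function theorem solves $\int d\rho=wt$ for $t$:

$$\delta=k_1\,\varepsilon\log(1/\varepsilon)+k_2\,\varepsilon+\cdots,\qquad k_1>0.\tag{29}$$

The dots denote a convergent power series in $\varepsilon$ and $\varepsilon\log\varepsilon$, of order at least two.

It follows that $\omega=-\partial_\varepsilon\int d\rho\sim B_1(0,t_c)\log(1/\delta)$. The root $x_1$ remains simple at $t_c$, so $L$ has a finite positive limit. By (22), $M\sim C'/|\log\delta|$, as claimed.

For $Z_0$ we write $f_0=f_0(x_*)+f$. The constant contributes the analytic function $f_0(x_*)wt$ to (21). For the remainder, $B_f(0,t)=0$ and
$$\partial_\varepsilon A_f(0,t)=\int_{x_1}^{x_*}\frac{f_0(x_*)-f_0(x)}{2\sqrt{U_*^2-U^2}}\,\frac{dx}{\pi\sqrt q}>0,$$
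since $f_0$ is increasing. Thus $Z_0=z_0+z_1\delta+k_3\,\varepsilon+\cdots$ with $k_3>0$, where the dots have the same meaning as before.

Eq. (29) can be inverted for small $\delta$ in the sector $|\arg\delta|<3\pi/4$. Substitute $\varepsilon=r\delta/(k_1\log(1/\delta))$. The equation becomes $r(1+o(1))=1$, uniformly for $|r-1|\le\frac12$. By Rouché's theorem it has a unique solution, which is analytic in $\delta$ and tends to 1.

We have $d\delta/d\varepsilon\sim k_1\log(1/\varepsilon)$ and $d^2\delta/d\varepsilon^2\sim-k_1/\varepsilon$. The chain rule then gives, throughout the sector,

$$\frac{d^2Z_0}{d\delta^2}\sim\frac{k_3}{k_1}\,\frac1{\delta\log^2\delta}.\tag{30}$$

It remains to exclude other singularities on the circle $|t|=t_c$. Say that a diamond is *tied* to another if the second is its right-hand neighbour in both of its strips. Tied diamonds form open or closed chains. A closed chain is an entire sphere, with one birth and one death.

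In any other space-time, contract each maximal chain to a single diamond. This leaves a space-time without ties, with the same genus, births and deaths. If $Z^{\rm core}$ counts the rooted planar ones without ties, then
$$Z_0(t)=\frac{uv\,t}{1-t}+\frac1{1-t}\,Z^{\rm core}\Big(\frac t{1-t}\Big).$$

Our ensemble contains the strictly causal spheres, so $t_c\le\frac14$. Since $Z^{\rm core}$ has non-negative coefficients, $Z_0$ is analytic wherever $|t/(1-t)|<t_c/(1-t_c)$. This region contains every point of the circle $|t|=t_c$ except $t_c$.

We can now apply the transfer theorem [19, Ch. VI]. It states that a function analytic in a slightly enlarged unit disc, with an acute sector at $z=1$ removed, and asymptotic there to $(1-z)^{-1}\log^{-2}(1-z)$ as $z\to1$, has coefficients asymptotic to $\log^{-2}n$. From (30) we obtain
$$[t^n]Z_0\sim\frac{k_3}{k_1}\,\frac{t_c^{-n}}{n^2\log^2n}.$$

Removing the root divides this by $n$. Comparison with the standard form $t_c^{-n}n^{\gamma_{str}-3}$ gives $\gamma_{str}=0$.

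## 5. The continuum limit

We introduce a lattice spacing $a$ and approach the Lorentzian point by setting

$$t=\tfrac14(1-\Lambda a^2),\qquad u=2g_ba^3,\qquad v=2g_da^3,\tag{31}$$

with $g_b,g_d>0$. The power $a^3$ is the one used for a single coupling in [3,4]. Define
$$V(\xi)=(\xi^2-\Lambda)^2+4(g_d-g_b)\xi.$$

We will show that $(1-4t_c)/a^2$ tends to a limit $\Lambda_c>0$. For $\Lambda>\Lambda_c$ there is a unique $E$ such that $V-E$ has four real roots $e_1<e_2<e_3<e_4$ and

$$\frac1{2\pi}\int_{e_1}^{e_2}\sqrt{E-V}\,d\xi=g_d.\tag{32}$$

For $X>e_2$ the disc amplitude then has the limit

$$\frac av\sum_{l\ge1}W_l\,(2-2aX)^l\ \longrightarrow\ W_\Lambda(X)=\frac1{2\pi g_d}\int_{e_1}^{e_2}\frac{\sqrt{E-V(\xi)}}{X-\xi}\,d\xi,\tag{33}$$

while the partition function and the mass gap scale as

$$\frac{Z_0}{a^5}\to\frac1\pi\int_{e_1}^{e_2}(\Lambda-\xi^2)\sqrt{E-V}\,d\xi,\qquad \frac Ma\to\pi\left(\int_{e_1}^{e_2}\frac{d\xi}{\sqrt{E-V}}\right)^{-1}.\tag{34}$$

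To derive these formulas, put $x=\frac12(1+a\xi)$ and $\ell=t(ux+v(1-x))$. Then $P=q+t-\ell$, and

$$U^2=t+\frac{(q-t)^2-2\ell(q+t)+\ell^2}{4q}=t\Big(1-\frac{u+v}2\Big)+\frac{a^4}{16}V(\xi)+O(a^5).$$

The error is uniform on compact sets of complex $\xi$, so the expansion also holds for derivatives. Write $H=t(1-\frac{u+v}2)+a^4E_a/16$. Then

$$d\rho=\frac{a^3}{4\pi}\sqrt{E_a-V+O(a)}\;\big(1+O(a^2)\big)\,d\xi.\tag{35}$$

Suppose first that $g_b\ge g_d$. The quartic $V$ has two wells exactly when $4\Lambda^3>27(g_b-g_d)^2$. Its local maximum then lies at some $\xi_*\le0$. For small $a$, the left minimum and the local maximum of $V$ correspond to the minimum and the barrier of Section 4.2.

By (35), the ratio $J_*/(tv)$ converges to
$$\frac1{2\pi g_d}\int\sqrt{V(\xi_*)-V(\xi)}\,d\xi,$$
where the integral runs over the left well. In that well,
$$\partial_\Lambda\big(V(\xi_*)-V(\xi)\big)=2(\xi^2-\xi_*^2)>0.$$
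The limit therefore increases strictly with $\Lambda$, from 0 to $\infty$, and equals 1 at a unique $\Lambda_c$. By (25) and (26), $(1-4t_c)/a^2\to\Lambda_c$.

For $\Lambda>\Lambda_c$, the condition $\int d\rho=tv$ turns into (32). Its left-hand side is strictly increasing in $E$, so $E_a\to E$.

If $g_b<g_d$, we use the fact that exchanging $u$ and $v$ fixes $H$ and sends $\Pi(x)$ to $\Pi(1-x)$. The previous case then gives $\Lambda_c$ and the convergence of $E_a$. The limit $E$ lies below the barrier and above the bottom of the shallower well, so all four roots are real and simple.

We must also check that (21) and (22) remain valid up to $t_c$ in this case. Let $x_*$ be the barrier of the exchanged model. Then $\Pi$ is positive at $0$ and at $1-x_*$, and it has two roots beyond $1-x_*$. The roots $x_1,x_2$ therefore cannot leave $(0,1-x_*)$. Nor can they merge, because $\int d\rho=tv>0$ persists under analytic continuation. So the formulas remain valid, and (32) follows as before.

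We can now insert (35) into (21) and (22). Summing the geometric series in $l$ gives (33). The first limit in (34) follows from
$$2t^2Z_0=\int(f_0-t)\,d\rho,\qquad f_0-t=\tfrac12a^2(\Lambda-\xi^2)+O(a^3).$$
For the second, we have $\beta<0$ and $\Pi\to(x-\frac12)^4$. Hence $L\to2$, while $a\omega\to\frac2\pi\int_{e_1}^{e_2}d\xi/\sqrt{E-V}$. This completes the derivation.

The earlier continuum theories appear as limits. The residue of $\sqrt{V-E}$ at infinity shows that (32) is equivalent to
$$\frac1{2\pi}\int_{e_3}^{e_4}\sqrt{E-V}\,d\xi=g_b.$$
Thus one cut measures the death coupling and the other the birth coupling.

As $g_b\to0$, the second cut shrinks to the largest root $\xi_0$ of $\xi_0^3-\Lambda\xi_0+g_d=0$. Cauchy's formula then turns (33) into
$$W_\Lambda(X)=\frac{\Lambda-X^2+(X-\xi_0)\sqrt{(X+\xi_0)^2-2g_d/\xi_0}}{2g_d},$$
which is the disc amplitude of generalized CDT [3,4]. If in addition $g_d\to0$, we recover the Lorentzian results $W_\Lambda(X)=1/(X+\sqrt\Lambda)$ and $M/a\to2\sqrt\Lambda$.

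The time-symmetric theory has $g_b=g_d$. Its critical point is $\Lambda_c=\frac12(6\pi g_d)^{2/3}$.

## 6. Outlook

In [1], allowing baby universes leads from Lorentzian gravity to pure Euclidean gravity. We have shown that this outcome depends on forbidding the time-reversed process. With any positive weights for both births and deaths, the planar model has $\gamma_{str}=0$ and a logarithmically closing gap. The Lorentzian theory and generalized CDT lie on the boundary of this phase, where one or both cuts of the elliptic curve collapse.

Our comparison with $c=1$ rests on the exponent and its logarithmic correction. We have not shown that the time function converges to a free field, nor determined the Hausdorff dimension. Eq. (10) holds order by order in $t$, and we make no claim that the sum over genera converges. Eq. (12) determines the higher-genus corrections recursively, so it is a natural starting point for a double-scaling limit.
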